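\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\NB}{\langle N,B\rangle}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
\LARGE SHARP PERTURBATION ESTIMATES FOR\\ SUBALGEBRAS OF FINITE ALGEBRAS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ and $B$ be von Neumann subalgebras of a separably acting tracial von Neumann algebra, and let $\delta_1,\delta_2$ be the two one-sided $\|\cdot\|_2$-distances between their unit balls. We construct a partial isometry $v$ which carries a compression of $A$ onto a compression of $B$ and satisfies
\[
\|1-v\|_2\le\gamma(\delta_1+\delta_2),\qquad \gamma=\tfrac12\sqrt{2+\sqrt5}=1.029\ldots
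\]
The constant $\gamma$ is best possible, and equality occurs for the subfactors of index $4\cos^2(\pi/5)$. The same $v$ satisfies $\|1-v\|_2\le 2\max\{\delta_1,\delta_2\}$, which lowers the constant in the perturbation theorem of Popa, Sinclair and Smith from $69$ to $2$. In their theorem on nested algebras, we replace the constant $23$ by its optimal value $(2+\sqrt5)/4$.
\end{abstract}

\section{Introduction}

This paper is about how far one must move a subalgebra of a finite von Neumann algebra to make a large piece of it coincide with a piece of a nearby subalgebra. Throughout, $N$ is a von Neumann algebra with separable predual and a faithful normal tracial state $\tau$. We fix unital von Neumann subalgebras $A$ and $B$, with trace preserving conditional expectations $E_A$ and $E_B$. Writing $\|\phi\|_{\infty,2}=\sup\{\|\phi(x)\|_2:\|x\|\le1\}$, we put
\begin{equation}
\delta_1=\|(I-E_B)E_A\|_{\infty,2},\qquad \delta_2=\|(I-E_A)E_B\|_{\infty,2}.
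\end{equation}
The larger of these numbers is Christensen's distance between $A$ and $B$, \cite{Ch}, and it is at most $\delta=\|E_A-E_B\|_{\infty,2}$.

Say that a partial isometry $v\in N$ \emph{matches} $A$ with $B$ if there are projections $q_0\in A$, $q_0'\in A'\cap N$, $q\in B$, $q'\in B'\cap N$ such that
\begin{equation}\label{match}
p_0:=v^*v=q_0q_0',\qquad p:=vv^*=qq',\qquad vp_0Ap_0v^*=pBp .
\end{equation}
The main theorem of Popa, Sinclair and Smith, \cite[Theorem 5.2]{PSS}, provides such a $v$ with $\|1-v\|_2\le69\delta$ and $\|1-p\|_2\le 35\delta$. They reduce $69$ to $30$ for masas and to $13$ for subfactors. Their proof rests on a containment theorem, \cite[Theorem 3.5]{PSS}: if $A\subseteq B$, then $Ap=pBp$ for a central projection $p$ of $A'\cap B$ with $\tau(p)\ge1-23\delta^2$. An exposition of this theory is in \cite{SS}. The consequences for singular masas were sharpened in \cite{SSWW}, and one-sided containment is studied in \cite[Section 3]{Io}. We know of no better constants for general pairs.

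Two numbers will recur:
\begin{equation}
\beta=\sqrt5-2,\qquad \gamma=(1-\beta^2)^{-1/2}=\tfrac12\sqrt{2+\sqrt5}.
\end{equation}
Our main result, Theorem \ref{main}, gives a matching partial isometry with
\begin{equation}\label{intro}
\|1-v\|_2\le\gamma(\delta_1+\delta_2)\qquad\text{and}\qquad\|1-v\|_2^2\le2(\delta_1^2+\delta_2^2).
\end{equation}
The first constant is optimal, even among arbitrarily close subalgebras of the hyperfinite $\mathrm{II}_1$ factor whose relative commutants equal their centers. The second inequality allows each of $69$, $35$, $30$ and $13$ to be replaced by $2$. In the containment theorem, the optimal replacement for $23$ is $\gamma^2=1.059\ldots$ (Theorem \ref{nested}). This exceeds $1$ because, at index $4\cos^2(\pi/5)$, the expectation of every unitary has $\|\cdot\|_2$-norm at least $\beta$. We do not determine the best constant for a general bound in terms of $\max\{\delta_1,\delta_2\}$ or $\delta$ alone; see Remark \ref{open}.

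From \cite{Ch} we take the averaging of a Jones projection. From \cite{PSS} we take the plan of applying a containment theorem inside the basic construction and then returning to $N$ by polar decompositions. Subfactors of small index are handled by theorems of Jones, \cite{Jo}, and Popa, \cite{Po}. For irreducible subfactors of index above $4$, the recent preprints \cite{Ca,BC} produce a symmetry with zero expectation. We need only the weaker Lemma \ref{large}, which we prove in full, using first and second variations as in \cite{Ca}. Lemma \ref{pp} is a bimodule version of the Pimsner--Popa inequality, \cite{PP}.

Section 2 sets up the notation. Section 3 treats nested algebras. In Section 4 we give two constructions of a projection which compresses the basic construction to a copy of a summand of $A$. One is efficient when $\delta_1$ and $\delta_2$ are nearly equal, and the other when they are not. Section 5 turns these projections into partial isometries, and Section 6 contains the extremal examples.

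\section{Preliminaries}

Let $\xi\in L^2(N)$ be the vector corresponding to $1$, let $\omega=\langle\,\cdot\,\xi,\xi\rangle$, and let $R_x$ be right multiplication by $x\in N$. The Jones projection onto $L^2(B)$ is denoted by $e$ or $e_B$. The basic construction $\NB$ is the commutant of $\{R_b:b\in B\}$. In this algebra $e$ has central support $1$, $e\NB e=Be\cong B$, and $exe=E_B(x)e$ for $x\in N$. Its canonical semifinite trace satisfies $\Tr(xey)=\tau(xy)$ for $x,y\in N$, and $\Tr(ex)=\omega(x)$ for $x\in\NB$; see \cite{SS}. Put $C=A'\cap\NB$.

\begin{lem}[{\cite{Ch}, \cite[Proposition 2.4]{PSS}}]\label{avg}
Let $h$ be the element of least norm in the $\|\cdot\|_{2,\Tr}$-closed convex hull of $\{ueu^*:u\in U(A)\}$. Then
\begin{itemize}
\item[\rm(i)] $h\in C$, $0\le h\le1$, and $\Tr(ha)\le\tau(a)$ for $a\in A_+$;
\item[\rm(ii)] $\omega(x)=\Tr(hx)$ whenever $x\in C$ and $\|x\|_{2,\Tr}<\infty$;
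\item[\rm(iii)] $\omega(1-h)\le\delta_1^2$.
\end{itemize}
\end{lem}

\begin{proof}
The hull consists of positive contractions, and $h$ commutes with $A$ by uniqueness. For $u\in U(A)$, and $a,x$ as in the statement,
\[
\Tr(ueu^*a)=\tau(a),\quad \Tr(ueu^*x)=\omega(x),\quad \omega(ueu^*)=\|E_B(u)\|_2^2\ge1-\delta_1^2 .
\]
Take convex combinations and pass to the limit, using lower semicontinuity of $\Tr$ for the first identity.
\end{proof}

There is a mirror image of this construction. The commutant $A'$ on $L^2(N)$ is anti-isomorphic to $\langle N,A\rangle$, and so has a trace $\Tr'$ with $\Tr'(e_Ax)=\omega(x)$. Averaging $e_A$ over $\{R_u:u\in U(B)\}$ gives an element $k$ of the same algebra $C$, with $0\le k\le1$ and
\begin{equation}\label{k}
\Tr'(kR_b)\le\tau(b),\qquad \omega(x)=\Tr'(kx),\qquad \omega(1-k)\le\delta_2^2 ,
\end{equation}
for $b\in B_+$ and for $x\in C$ with $\|x\|_{2,\Tr'}<\infty$.

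For $y\in\NB$ with $\Tr|y|<\infty$, define $T(y)\in L^1(A)$ by $\tau(T(y)a)=\Tr(ya)$, $a\in A$. The map $T$ is positive and $A$-bimodular, $T(be)=E_A(b)$ for $b\in B$, and $T(h)\le1$. If $l=l^*$ and $T(l^2)\le1$, then $\|la\|_{2,\Tr}\le\|a\|_2$ for $a\in A$. For such $l$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{T}
\|T(yl)\|_2,\ \|T(ly)\|_2\le\|y\|_{2,\Tr}.
\end{equation}

We will also use the following facts about abelian algebras.

\begin{lem}\label{abelian}
Let $Z\subseteq D$ be abelian von Neumann algebras with separable preduals, let $E\colon D\to Z$ be a faithful normal conditional expectation, and let $d\in D$ be a projection.
\begin{itemize}
\item[\rm(i)] There is a partition $d=d_-+d_0+d_+$ into projections of $D$ with $Dd_0=Zd_0$ and $|E(d_+)-E(d_-)|\le E(d_0)$.
\item[\rm(ii)] There are a projection $g\le d$ in $D$ with $Dg=Zg$, and finite partitions $\pi_n$ of $d$ in $D$, such that $\max_{p\in\pi_n}E(p)$ decreases to $E(g)$.
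\end{itemize}
\end{lem}

\begin{proof}
By disintegration, we may take $Z=L^\infty(Y)$ and $D=L^\infty(Y\times[0,1])$, where $Y$ is standard and $E$ is integration against a Borel family of probability measures on $[0,1]$. Let $\mu_y$ be the restriction of the measure at $y$ to the corresponding section of $d$. If $g$ is the part of $d$ on the graph of a Borel function $m\colon Y\to[0,1]$, then $Dg=Zg$.

For (i), let $m(y)$ be the least median of $\mu_y$, and let $d_-,d_0,d_+$ be the parts of $d$ below, on and above the graph. For (ii), let $m(y)$ be the least point at which $\mu_y(\{\cdot\})$ is maximal. This is Borel, because $\mu_y(\{t\})$ is Borel in $(y,t)$ and a positive maximum is attained only finitely often. Let $\pi_n$ be given by the dyadic intervals of length $2^{-n}$. The largest $\mu_y$-measure of such an interval decreases to $\mu_y(\{m(y)\})$.
\end{proof}

\section{Nested finite algebras}

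For a unitary $u$ and a subalgebra $P$ we have $\|u-E_P(u)\|_2^2=1-\|E_P(u)\|_2^2$. Our task in this section is therefore to find unitaries with small expectation. We begin with irreducible subfactors and then reduce the general case to them.

\begin{lem}\label{large}
Let $P\subseteq Q$ be $\mathrm{II}_1$ factors with $P'\cap Q=\mathbb C$, and let $\lambda=[Q:P]^{-1}\ge0$. Then $\inf_{u\in U(Q)}\|E_P(u)\|_2\le\lambda$.
\end{lem}

\begin{proof}
Let $p\in Q$ be a nonzero projection, and average $pe_Pp$ over $U(pQp)$ in $\langle Q,P\rangle$. Since $Q'\cap\langle Q,P\rangle=\mathbb C$, the result is a scalar multiple $tp$. Its trace is at most $\tau(p)$, while $\Tr(p)=[Q:P]\tau(p)$, so $t\le\lambda$. As $\Tr(e_Pwe_Pw^*)=\|E_P(w)\|_2^2$, it follows that
\begin{equation}\label{local}
\inf_{w\in U(pQp)}\|E_P(w)\|_2^2\le\lambda\tau(p).
\end{equation}

Now replace $P\subseteq Q$ by a tracial ultrapower. Projections and unitaries lift, so \eqref{local} persists and the infimum in the statement is unchanged. That infimum is now attained, say at $u$. After multiplying $u$ by a unitary of $P$, we may assume $b=E_P(u)\ge0$. For $x=x^*\in Q$,
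\begin{align*}
\|E_P(u\exp(itx))\|_2^2={}&\|b\|_2^2-2t\operatorname{Im}\tau(bux)\\
&+t^2\big(\|E_P(ux)\|_2^2-\operatorname{Re}\tau(bux^2)\big)+O(t^3).
\end{align*}
Minimality forces $bu$ to be self-adjoint and
\begin{equation}\label{hess}
\|E_P(ux)\|_2^2\ge\tau(bux^2),\qquad x=x^*\in Q .
\end{equation}
In particular $b^2=(bu)(bu)^*=(bu)^*(bu)=u^*b^2u$, so $u$ commutes with $b$.

Suppose that $s=1_{[\mu,1]}(b)\ne0$ for some $\mu>\lambda$. Then $us$ is a self-adjoint unitary of $sQs$. The projection $p=(s+us)/2$ is nonzero, since $E_P(p)=(s+bs)/2$. For self-adjoint $x\in pQp$ we have $ux=x$, and \eqref{hess} gives $\|E_P(x)\|_2^2\ge\mu\|x\|_2^2$. By taking real and imaginary parts, this holds for every $x\in pQp$, contradicting \eqref{local}. Hence $\|b\|\le\lambda$.
\end{proof}

\begin{pro}\label{irr}
If $P\subsetneq Q$ are $\mathrm{II}_1$ factors with $P'\cap Q=\mathbb C$, then $\inf_{u\in U(Q)}\|E_P(u)\|_2\le\beta$.
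\end{pro}

\begin{proof}
By Lemma \ref{large}, we may assume that $\lambda=[Q:P]^{-1}>\beta$. Define $\alpha_0=0$, and $\alpha_{j+1}=\lambda/(1-\alpha_j)$ as long as $\alpha_j<1$. By \cite[Theorems 5.1 and 5.2]{Po}, for each such $\alpha_j$ there is a projection $p_j\in Q$ with $E_P(p_j)=\alpha_j1$. The unitary $1-2p_j$ then has expectation $1-2\alpha_j$.

If $\lambda\le1/4$, then $1-2\alpha_j\to\sqrt{1-4\lambda}\le\sqrt{1-4\beta}=\beta$. Otherwise Jones' theorem, \cite{Jo}, gives $\lambda^{-1}=4\cos^2\theta$, where $\theta=\pi/n$ and $n\ge4$. By induction,
\[
\alpha_j=\frac{\sin j\theta}{2\cos\theta\,\sin(j+1)\theta},\qquad 1-2\alpha_j=\tan\theta\,\cot(j+1)\theta,\qquad 0\le j\le n-2 .
\]
Take $j+1=\lfloor n/2\rfloor$. For even $n$ the last expression is $0$. For odd $n$ it is $\tan\theta\tan(\theta/2)\le\tan(\pi/5)\tan(\pi/10)=\beta$.
\end{proof}

The next lemma shows that $\beta$ cannot be lowered.

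\begin{lem}\label{golden}
If $P\subseteq Q$ are $\mathrm{II}_1$ factors with $[Q:P]=4\cos^2(\pi/5)$, then $\|E_P(u)\|_1\ge\beta$ for every unitary $u\in Q$, and $\|I-E_P\|_{\infty,2}=1/\gamma$.
\end{lem}

\begin{proof}
Here $\lambda=[Q:P]^{-1}=(3-\sqrt5)/2$, so $1-2\lambda=\beta$ and $1-\beta/\lambda=\lambda$. We work in the Jones tower $P\subseteq Q\subseteq Q_1\subseteq Q_2$ with its normalized trace. Put
\[
a=E_P(u),\qquad y=1-e_P-ue_Pu^*,\qquad r=1-(e_P\vee ue_Pu^*).
\]
Then $E_Q(y)=\beta1$, $y_+\ge r$ and $\tau(r)\ge\beta$. The row matrix $W=(e_P\ \ ue_P)$ satisfies
\[
WW^*=1-y,\qquad W^*W=\begin{pmatrix}e_P&ae_P\\a^*e_P&e_P\end{pmatrix}.
\]
Apply the function $(t-1)_+$ to both and take traces. This gives $\tau(y_-)=\tau(|a|e_P)=\lambda\|a\|_1$.

Let $s\in Q$ be the support of $E_Q(r)$, so that $r\le s$. The support of $e_Qre_Q=E_Q(r)e_Q$ is $se_Q$. Hence $se_Q\precsim r$ in $Q_2$, and $\lambda\tau(s)\le\tau(r)$. Since $\beta\tau(s)=\tau(ys)\ge\tau(r)-\tau(y_-)$, we obtain
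\[
\lambda\|a\|_1\ge\tau(r)-\beta\tau(s)\ge(1-\beta/\lambda)\tau(r)\ge\lambda\beta .
\]
Thus $\|u-E_P(u)\|_2^2\le1-\beta^2$, and this bound extends to the unit ball by the Russo--Dye theorem. It is attained at the unitary $1-2p_1$ of the previous proof.
\end{proof}

We turn to general inclusions. The freedom to choose the trace $\sigma$ below will be needed in Section 4.

\begin{pro}\label{weighted}
Let $P\subseteq M$ be finite von Neumann algebras with separable preduals, let $D$ be a masa of $P'\cap M$, and let $Q=D'\cap M$. Let $F\colon M\to Q$ be a normal conditional expectation, let $\sigma$ be a faithful normal finite trace on $Q$, and let $E\colon Q\to P$ be the $\sigma$-preserving expectation. Then there is a projection $g\in D$ such that $gMg=Pg$ and
\begin{equation}\label{wt}
\inf_{u\in U(M)}\|EF(u)\|_{2,\sigma}^2\le\beta^2\sigma(1)+(1-\beta^2)\sigma(g).
\end{equation}
\end{pro}

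\begin{proof}
Note that $D$ contains $Z(P)$ and $Z(M)$. With $S=(P\cup D)''$ we have $S'\cap Q=Z(S)=Z(Q)=D$. So $S\subseteq Q$ is a direct integral over $D$ of irreducible inclusions of finite factors $S_t\subseteq Q_t$. Let $d\in D$ correspond to the set where $S_t=Q_t$, so that $Qd=Sd$. Off this set both factors are of type $\mathrm{II}_1$, and Proposition \ref{irr} applies. Fix $\varepsilon>0$, and choose a sequence of unitaries of $Q$ which is $\|\cdot\|_2$-dense in almost every $U(Q_t)$. Patching these along a countable partition in $D$ gives a unitary $u_0\in Q(1-d)$ with
\begin{equation}\label{u0}
\|E(u_0)\|_{2,\sigma}^2\le\|E_S(u_0)\|_{2,\sigma}^2\le\beta^2\sigma(1-d)+\varepsilon .
\end{equation}

Next apply Lemma \ref{abelian}(i) to $Z(M)\subseteq D$ and the center-valued trace of $M$, obtaining $d=d_-+d_0+d_+$. Since $Dd_0=Z(M)d_0$, we have $d_0Md_0=Qd_0$. On a central summand of $M$ where $d_-\precsim d_+$, split $d_+$ into a part equivalent to $d_-$ and a remainder. By the inequality in that lemma, the remainder is equivalent to a subprojection of $d_0$. Do the same on the complementary summand with the signs reversed. Interchanging the equivalent pieces, we get a projection $l\le d_0$ and a self-adjoint $w\in M$ with
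\[
w^2=d-l,\qquad d_-wd_-=d_0wd_0=d_+wd_+=0 .
\]
Thus $l\in Q$ and $F(w)=0$.

Finally apply Lemma \ref{abelian}(ii) to $E\colon D\to Z(P)$ and the projection $d_0$, obtaining $g$ and $\pi_n$. Since $g\le d_0$ and $Dg=Z(P)g$, we have $gMg=Qg=Sg=Pg$. For any choice of signs,
\[
u=u_0+w+\sum_{p\in\pi_n}\pm\, pl
\]
is a unitary of $M$. The average of $\|EF(u)\|_{2,\sigma}^2$ over all the signs is $\|E(u_0)\|_{2,\sigma}^2+\sum_p\|E(pl)\|_{2,\sigma}^2$. As $0\le E(pl)\le E(p)$,
\[
\sum_{p\in\pi_n}\|E(pl)\|_{2,\sigma}^2\le\sum_{p\in\pi_n}\sigma(E(p)^2)\le\sigma\big(\max_{p\in\pi_n}E(p)\big)\longrightarrow\sigma(g).
\]
The projection $g$ does not depend on $\varepsilon$, and $1-d\le1-g$. So \eqref{wt} follows from \eqref{u0}.
\end{proof}

\begin{thm}\label{nested}
Let $M$ be a von Neumann subalgebra of $N$ with $\|I-E_M\|_{\infty,2}\le\delta$. Then there is a projection $p\in Z(M'\cap N)$ with $Mp=pNp$ and
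\begin{equation}
\tau(p)\ge1-\frac{2+\sqrt5}{4}\,\delta^2 .
\end{equation}
The constant is best possible.
\end{thm}

\begin{proof}
Let $L=M'\cap N$, and let $z$ be the largest central projection of $L$ with $Lz$ abelian. Then $L(1-z)$ is a direct sum of algebras, each containing a unital matrix algebra of size at least $2$. It therefore has a unitary $w$ with zero center-valued trace. Since $E_M(L)=Z(M)\subseteq Z(L)$, we get $E_M(w)=0$. For each unitary $u\in zNz$,
\[
1-\delta^2\le\|E_M(u+w)\|_2^2\le\|E_{Mz}(u)\|_2^2 .
\]
Apply Proposition \ref{weighted} to $Mz\subseteq zNz$, with $D=Lz$, $\sigma=\tau$ and $F$ trace preserving. It gives $p\in Lz\subseteq Z(L)$ with $Mp=pNp$ and $1-\delta^2\le\beta^2+(1-\beta^2)\tau(p)$. This says that $\tau(p)\ge1-\gamma^2\delta^2$.

For a subfactor of index $4\cos^2(\pi/5)$, which is irreducible by \cite{Jo}, the only possible $p$ is $0$. By Lemma \ref{golden} we may take $\delta=1/\gamma$, so no smaller constant works.
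\end{proof}

When $N$ is a factor, \cite[Theorem 3.7]{PSS} gives a better trace estimate for $\delta<\sqrt{2/5}$. We can identify the exact range in which it holds.

\begin{thm}
Let $M$ be a von Neumann subalgebra of a $\mathrm{II}_1$ factor $N$ with $\|I-E_M\|_{\infty,2}\le\delta<1/\gamma=0.971\ldots$. Then $Mp=pNp$ for a projection $p\in M'\cap N$ with $\tau(p)\ge1-\delta^2/2$. This fails for $\delta=1/\gamma$.
\end{thm}

\begin{proof}
Apply Lemma \ref{abelian}(i) to a masa of $M'\cap N$, with $Z=\mathbb C$. This gives $1=d_-+d_0+d_+$, where $\tau(d_\pm)\le1/2$ and $d_0$ is zero or minimal in $M'\cap N$. Suppose that $\tau(d_0)\le1/2$. For $\{i,j,n\}=\{-,0,+\}$, split $d_i=d_{ij}+d_{in}$ in $N$ with $\tau(d_{ij})=\frac12-\tau(d_n)$. A unitary interchanging each $d_{ij}$ with $d_{ji}$ has zero expectation onto $M$, which contradicts $\delta<1$.

So $p=d_0$ has trace greater than $1/2$, and $Mp$ is an irreducible subfactor of $pNp$. Choose a projection $l\in Mp$ of trace $2\tau(p)-1$, and a symmetry $w$ of $(1-l)N(1-l)$ interchanging $1-p$ and $p-l$. For $u\in U(lNl)$,
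\[
\beta^2<1-\delta^2\le\|E_M(u+w)\|_2^2\le\|E_{lMl}(u)\|_2^2\le\tau(l).
\]
Hence $\tau(p)\ge1-\delta^2/2$. Proposition \ref{irr} forces $lMl=lNl$, and so $Mp=pNp$. The last assertion follows from Lemma \ref{golden}.
\end{proof}

\section{Estimates in the basic construction}

We return to the pair $A,B$ and the operators $h,k$ of Section 2. Call a projection $g\in C$, possibly zero, \emph{$A$-minimal} if $\Tr(g)<\infty$ and $g\NB g=Ag$. For such $g$, put
\begin{equation}
\Delta(g)=1-\tfrac13\Tr\big(g(5h-2)\big).
\end{equation}
Section 5 will produce a matching partial isometry with $\|1-v\|_2^2\le\Delta(g)$. Here we give two ways of making $\Delta(g)$ small. The first depends on the interaction of $h$ and $k$.

\begin{lem}\label{pp}
The operators $h$ and $k$ commute. If $y\in\NB_+$ has finite trace and $T(y)$ is bounded, then $k^{1/2}yk^{1/2}\le T(y)$.
\end{lem}

\begin{proof}
For $x\in C$, \eqref{k} gives $\omega(kx)=\Tr'(k^2x)=\omega(xk)$. If also $\|x\|_{2,\Tr}<\infty$, then Lemma \ref{avg}(ii) turns this into $\Tr((hk-kh)x)=0$. Take $x=(hk-kh)^*$.

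Fix $z\in N$ and put $a=E_A(zz^*)$. For $x\in N$ and $b\in B$,
\[
\langle k^{1/2}z\xi,xb\xi\rangle=\Tr'\big(R_b^*k^{1/2}\cdot R_ze_AR_x^*\big).
\]
We have $\|R_b^*k^{1/2}\|_{2,\Tr'}\le\|b\|_2$ by \eqref{k}, and $\|R_ze_AR_x^*\|_{2,\Tr'}^2=\tau(axx^*)$. The Cauchy--Schwarz inequality gives
\[
|\langle k^{1/2}z\xi,\eta b\rangle|^2\le\|b\|_2^2\,\langle a\eta,\eta\rangle
\]
for $\eta=x\xi$, and so for all $\eta\in L^2(N)$. Let $Y\in\NB$ satisfy $Y=Ye$, and take $\eta=Y\xi$. Then $\eta b=Yb\xi$, and the supremum over $\|b\|_2\le1$ yields
\[
\|Y^*k^{1/2}z\xi\|^2\le\omega(Y^*aY)=\Tr(aYY^*).
\]
Choose partial isometries $V_j=V_je\in\NB$ with $\sum_jV_jV_j^*=1$, and sum this inequality over $Y=y^{1/2}V_j$. The result is
\[
\langle k^{1/2}yk^{1/2}z\xi,z\xi\rangle\le\Tr(ay)=\tau(T(y)zz^*)=\langle T(y)z\xi,z\xi\rangle .\qedhere
\]
\end{proof}

The next proof adapts the known fact that an expectation with Pimsner--Popa constant greater than $1/2$ is the identity.

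\begin{pro}\label{first}
The spectral projection $g=1_{(1/2,1]}(hk)$ is $A$-minimal, and $\Delta(g)\le2(\delta_1^2+\delta_2^2)$.
\end{pro}

\begin{proof}
Since $hg\ge g/2$, we have $\Tr(g)\le2$. For $t>1/2$, put $g_t=1_{[t,1]}(hk)$ and $m=(hk)^{1/2}g_t$. Define a positive $A$-bimodular map
\[
\Psi\colon g_t\NB g_t\to Ag_t,\qquad \Psi(y)=T(h^{1/2}yh^{1/2})g_t .
\]
By Lemma \ref{pp}, the map $y\mapsto\Psi(y)-mym$ is positive. In particular $tg_t\le m^2\le\Psi(g_t)\le g_t$. If $y=y^*$ and $\Psi(y)=0$, then positivity gives $\pm mym\le\|y\|(g_t-m^2)$. Hence $\|y\|\le(t^{-1}-1)\|y\|$, and $y=0$. So $\Psi$ is injective. It already maps $Ag_t$ onto $Ag_t$, because $\Psi(g_t)$ is invertible there. Therefore $g_t\NB g_t=Ag_t$.

Given $y\in g\NB g$, write $g_tyg_t=a_tg_t$ with $a_t\in A$ and $\|a_t\|\le\|y\|$. A weak cluster point $a$ of $a_t$ as $t\downarrow1/2$ satisfies $g_syg_s=ag_s$ for all $s>1/2$, so $y=ag$. Thus $g$ is $A$-minimal.

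On $1-g$ we have $h+k\le1+hk\le3/2$. Hence $2h+2k-3\le g(2h-1)$, and
\[
2(\delta_1^2+\delta_2^2)\ge1-\omega(2h+2k-3)\ge1-\Tr\big(g(2h^2-h)\big)\ge\Delta(g).
\]
The last step holds because $2t^2-t\le(5t-2)/3$ on $[1/3,1]$.
\end{proof}

The second construction uses Section 3. We transfer a unitary from the basic construction to $B$ by compressing it between two independent random conjugates of $e$.

\begin{pro}\label{second}
There is an $A$-minimal projection $g$ with $\Delta(g)\le\gamma^2\big(\delta_2^2+\frac72\delta_1^2\big)$.
\end{pro}

\begin{proof}
The projection $f=1_{[2/3,1]}(h)$ has finite trace. Since $\frac72(1-h)\ge1$ on $1-f$, Lemma \ref{avg} gives
\begin{equation}\label{d1}
\tfrac72\delta_1^2\ge\tfrac72\Tr\big(fh(1-h)\big)+1-\Tr(fh).
\end{equation}
If $f=0$, we may thus take $g=0$. Otherwise, let $u$ be any unitary of $M=f\NB f$.

Let $a_1,a_2$ be independent random unitaries of $A$ with the same finitely supported distribution. Put $e_i=a_iea_i^*$, and let $h_0$ be the mean of $e_i$. There is a contraction $b\in B$ with $ea_1^*ua_2e=be$. Then $e_1ue_2=a_1bea_2^*$ and $T(e_1ue_2)=a_1E_A(b)a_2^*$, so
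\begin{equation}\label{random}
\delta_2^2\ge\|b\|_2^2-\|E_A(b)\|_2^2=\Tr(e_1ue_2u^*)-\|T(e_1ue_2)\|_2^2 .
\end{equation}
Consider the decomposition
\[
T(e_1ue_2)=T(h_0uh_0)+T\big(h_0u(e_2-h_0)\big)+T\big((e_1-h_0)ue_2\big).
\]
The second term has mean zero, and the third has mean zero for each fixed value of $a_2$. So the three terms are orthogonal as $L^2(A)$-valued random variables. We have $T(h_0^2)\le1=T(e_2)$, so \eqref{T} bounds the mean square norm of each of the last two terms by $\Tr(f(h_0-h_0^2))$.

Take the mean in \eqref{random}, and then vary the distribution so that $\|h_0-h\|_{2,\Tr}\to0$. By \eqref{T}, $T(h_0uh_0)\to T(huh)$ in $L^2(A)$. We arrive at
\[
\delta_2^2\ge\Tr(huhu^*)-2\Tr\big(f(h-h^2)\big)-\|T(huh)\|_2^2 .
\]
From $\Tr((1-h)u(1-h)u^*)\ge0$ we get $\Tr(huhu^*)\ge\Tr(f(2h-1))$, and so
\begin{equation}\label{d2}
\delta_2^2\ge\Tr\big(f(2h^2-1)\big)-\|T(huh)\|_2^2 .
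\end{equation}
On $[2/3,1]$ we have $2t^2-1+\frac72t(1-t)-t=\frac12(1-t)(3t-2)\ge0$. Adding \eqref{d1} and \eqref{d2} therefore gives
\begin{equation}\label{key}
\delta_2^2+\tfrac72\delta_1^2\ge1-\|T(huh)\|_2^2,\qquad u\in U(M).
\end{equation}

We now apply Proposition \ref{weighted} to $P=Af\subseteq M$. Choose $D$ to contain $hf$, let $F$ preserve $\Tr$, and put $\sigma=\Tr(h^2\,\cdot\,)$. This is a faithful trace on $Q$, since $hf$ is central and invertible there. For $a\in A$, Lemma \ref{avg}(i) gives $\|af\|_{2,\sigma}\le\|a\|_2$, and in particular $\sigma(f)\le1$. Moreover,
\[
\tau(T(huh)a)=\Tr(F(u)h^2af)=\sigma(EF(u)af).
\]
Hence $\|T(huh)\|_2\le\|EF(u)\|_{2,\sigma}$. The projection $g\le f$ of Proposition \ref{weighted} is $A$-minimal, and \eqref{wt} and \eqref{key} show that
\[
\delta_2^2+\tfrac72\delta_1^2\ge(1-\beta^2)\big(1-\Tr(gh^2)\big)\ge\gamma^{-2}\Delta(g),
\]
because $t^2\le(5t-2)/3$ on $[2/3,1]$.
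\end{proof}

\section{Isomorphisms between compressions}

As in \cite[Section 5]{PSS}, an $A$-minimal projection determines an isomorphism between corners of $A$ and $B$. We implement it in $N$ by projecting $1$ onto the space of intertwiners. Two spectral cuts remove the parts which would increase the distance to $1$.

\begin{lem}\label{iso}
For each $A$-minimal projection $g$ there is a partial isometry $v\in N$ which matches $A$ with $B$ and satisfies $\|1-v\|_2^2\le\Delta(g)$.
\end{lem}

\begin{proof}
Write $ege=c^2e$ with $c\in B$, $0\le c\le1$, and let $s$ be the support of $c$. Since $se\precsim g$,
\begin{equation}\label{c}
\tau(c^2)=\omega(g)=\Tr(gh),\qquad\tau(s)\le\Tr(g).
\end{equation}
Put $q=1_{(5/8,1]}(c)$ and $V=(c^{-1}q)eg$. Then $VV^*=qe$, and $V^*V$ is a projection in $Ag$. So $V^*V=q_0g$ for a projection $q_0$ in the central summand of $A$ on which $a\mapsto ag$ is injective. Conjugation by $V$ maps $q_0g\NB q_0g=q_0Aq_0g$ onto $qe\NB qe=qBqe$. Thus there is a $*$-isomorphism $\theta\colon q_0Aq_0\to qBq$ with $aV^*=V^*\theta(a)$. Let
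\[
X=\{\eta\in q_0L^2(N)q:\ a\eta=\eta\theta(a)\text{ for all }a\in q_0Aq_0\}.
\]
As $V^*$ commutes with the right action of $B$, the vector $\zeta=V^*\xi$ lies in $X$. It satisfies $\|\zeta\|_2^2=\tau(q)$ and $\langle\zeta,\xi\rangle=\tau(cq)$.

Let $x$ be the orthogonal projection of $\xi$, or equivalently of $q_0q$, onto $X$. The space $X$ consists of the fixed vectors for the action $\eta\mapsto u\eta\theta(u)^*$ of $U(q_0Aq_0)$. So $x$ lies in the closed convex hull of the orbit of $q_0q$, and is a contraction in $N$. Also
\begin{equation}\label{x}
\|x\|_2^2\ge2\operatorname{Re}\langle\zeta,x\rangle-\|\zeta\|_2^2=\tau\big(q(2c-1)\big).
\end{equation}

Let $x=w|x|$ be the polar decomposition, and put $p=1_{(1/2,1]}(|x|)$ and $v=pw^*$. Then $|x|$ commutes with $qBq$, and both $w$ and $wp$ lie in $X$. Consequently $vv^*=p$ belongs to $(qBq)'\cap qNq=q(B'\cap N)$, and likewise $v^*v\in q_0(A'\cap N)$. Furthermore $vav^*=\theta(a)p$ for $a\in q_0Aq_0$. So $v$ matches $A$ with $B$.

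Since $wp\in X$, we have $\tau(wp)=\tau(x^*wp)=\tau(|x|p)$. Using $(2t-1)_+\ge(4t^2-1)/3$ on $[0,1]$ inside $qNq$, and then \eqref{x}, we find
\[
1-\|1-v\|_2^2=\tau\big((2|x|-1)_+\big)\ge\tfrac13\big(4\|x\|_2^2-\tau(q)\big)\ge\tfrac13\tau\big((8c-5)_+\big).
\]
Finally, $(8t-5)_+\ge5t^2-2$ on $[0,1]$, so $(8c-5)_+\ge5c^2-2s$. The estimate now follows from \eqref{c}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $A$ and $B$ be von Neumann subalgebras of $N$, and let $\delta_1=\|(I-E_B)E_A\|_{\infty,2}$ and $\delta_2=\|(I-E_A)E_B\|_{\infty,2}$. Then there is a partial isometry $v\in N$ satisfying \eqref{match} and
\begin{align}
\|1-v\|_2&\le\tfrac12\sqrt{2+\sqrt5}\;(\delta_1+\delta_2),\label{m1}\\
\|1-v\|_2&\le\big(2\delta_1^2+2\delta_2^2\big)^{1/2}\le2\|E_A-E_B\|_{\infty,2}.\label{m2}
\end{align}
The same bounds hold for $\|1-p_0\|_2=\|1-p\|_2$. If $A'\cap N=Z(A)$ and $B'\cap N=Z(B)$, then $p_0\in A$ and $p\in B$.
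\end{thm}

\begin{proof}
If $v$ matches $A$ with $B$, then $v^*$ matches $B$ with $A$. So we may assume $\delta_1\le\delta_2$. Apply Lemma \ref{iso} to the better of the projections in Propositions \ref{first} and \ref{second}. This gives
\[
\|1-v\|_2^2\le\min\big\{2(\delta_1^2+\delta_2^2),\ \gamma^2(\delta_2^2+\tfrac72\delta_1^2)\big\},
\]
and \eqref{m2} follows. If $\delta_1\le\frac45\delta_2$, then $\delta_2^2+\frac72\delta_1^2\le(\delta_1+\delta_2)^2$. Otherwise $\delta_2-\delta_1\le(\delta_1+\delta_2)/9$, and
\[
2(\delta_1^2+\delta_2^2)=(\delta_1+\delta_2)^2+(\delta_2-\delta_1)^2\le\tfrac{82}{81}(\delta_1+\delta_2)^2 .
\]
Since $82/81<\gamma^2$, \eqref{m1} holds in both cases. The bounds on the projections follow from $1-p_0=(1-v)(1-p_0)$, and the last assertion is immediate from \eqref{match}.
\end{proof}

For irreducible subfactors, unitary conjugacy was obtained in \cite[Theorem 5.4]{PSS} when $\|E_A-E_B\|_{\infty,2}<67^{-1/2}$.

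\begin{cor}\label{conj}
Let $A$ and $B$ be subfactors of a $\mathrm{II}_1$ factor $N$ with trivial relative commutants. If $\max\{\delta_1,\delta_2\}<1/2$, or if $\delta_1+\delta_2<1/\gamma$, then $A$ and $B$ are unitarily conjugate in $N$.
\end{cor}

\begin{proof}
Theorem \ref{main} gives $v\ne0$ with $p_0\in A$ and $p\in B$. Choose a projection $r\le p_0$ in $A$ of trace $1/n$ for some $n$. Choose unital systems of $n\times n$ matrix units $a_{ij}\in A$ and $b_{ij}\in B$ with $a_{11}=r$ and $b_{11}=vrv^*$. The unitary $\sum_ib_{i1}va_{1i}$ conjugates $A$ onto $B$.
\end{proof}

\section{Extremal pairs}

It remains to show that \eqref{m1} cannot be improved, however close the two algebras are. We place the inclusion of Lemma \ref{golden} in corners of a factor.

\begin{thm}\label{sharp}
Let $N$ be the hyperfinite $\mathrm{II}_1$ factor, and let $t_1,t_2\ge0$ with $t_1+t_2\le1$. There are von Neumann subalgebras $A,B\subseteq N$, with relative commutants equal to their centers, such that $\gamma^2\delta_i^2=t_i$ for $i=1,2$ and every $v$ matching $A$ with $B$ satisfies
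\begin{equation}\label{lower}
\|1-v\|_2^2\ge\gamma^2(\delta_1^2+\delta_2^2).
\end{equation}
In particular, the constant in \eqref{m1} and the threshold $1/\gamma$ in Corollary \ref{conj} are best possible.
\end{thm}

\begin{proof}
Choose projections with $z_1+z_2+z_3=1$ and $\tau(z_i)=t_i$ for $i=1,2$. By \cite{Jo}, $z_iNz_i$ has an irreducible subfactor $P_i$ of index $4\cos^2(\pi/5)$; we put $P_i=0$ if $z_i=0$. Let
\[
A=z_1Nz_1\oplus P_2\oplus z_3Nz_3,\qquad B=P_1\oplus z_2Nz_2\oplus z_3Nz_3 .
\]
Both relative commutants are spanned by the $z_i$, and Lemma \ref{golden} gives $\delta_i^2=t_i/\gamma^2$.

Let $v$ match $A$ with $B$, let $i\in\{1,2\}$, and suppose that $vz_i\ne0$. Then $r=p_0z_i$ is a minimal central projection of $p_0Ap_0$, so $r'=vrv^*$ equals $pz_j$ for some $j$. Moreover $rAr=rNr$ if and only if $r'Br'=r'Nr'$. Compressing by a nonzero projection of a subfactor does not change the index, so exactly one of these equalities would hold if $j=i$. Hence $j\ne i$.

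In every case, then, $z_1vz_1=z_2vz_2=0$. It follows that $\|1-v\|_2^2\ge t_1+t_2$, which is \eqref{lower}. For $t_1=0$ and any $t_2\in(0,1]$, this forces equality in \eqref{m1}. For $t_2=1$, the algebras $A$ and $B$ are nonconjugate irreducible subfactors with $\delta_1+\delta_2=1/\gamma$.
\end{proof}

\begin{rem}\label{open}
Let $K$ be the least constant for which one can always achieve $\|1-v\|_2\le K\max\{\delta_1,\delta_2\}$. Theorem \ref{main}, and Theorem \ref{sharp} with $t_1=t_2$, give
\[
1.455\ldots=\sqrt2\,\gamma\le K\le2 .
\]
The corresponding constant for $\|E_A-E_B\|_{\infty,2}$ lies between $\gamma$ and $2$. We have not determined either one. It would follow that $K=\sqrt2\,\gamma$ if a matching $v$ could always be found with $\|1-v\|_2^2\le\gamma^2(\delta_1^2+\delta_2^2)$. Proposition \ref{second} and Lemma \ref{iso} give this inequality with $\frac72\delta_1^2$ in place of $\delta_1^2$.
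\end{rem}

\end{document}
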